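\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Asymptotic stability of compactons]{Asymptotic stability of compactons \\ in the sublinear KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Korteweg--de Vries (KdV) equation with the sublinear flux $|u|^{\alpha-1}u$ has compactly supported travelling waves. Their energetic stability was known for $\alpha>\frac15$ under symmetric perturbations which preserve the support. We prove for every $\alpha\in(0,1)$ that these compactons are orbitally and asymptotically stable under all small perturbations of finite energy. The result holds for every weak solution with a local energy balance, and such solutions are constructed for all data of finite energy. If the datum decays on the right at an explicit algebraic rate, then the support becomes bounded on the right in finite time. The solution and the right edge of its support then approach those of an exact compacton exponentially fast.
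\end{abstract}

\maketitle

\section{Introduction}

{\em Compactons}, or travelling waves which vanish outside a bounded interval, were discovered by Rosenau and Hyman \cite{RH} in KdV equations with nonlinear dispersion. Variational and spectral stability results for models of that kind can be found in \cite{GHM,HRS}. Rosenau \cite{R07} observed that compactons also exist with linear dispersion if the advection is singular. This leads to the sublinear KdV equation
\begin{equation}\label{kdv}
u_t+u_{xxx}=f(u)_x,\qquad f(u)=|u|^{\alpha-1}u,\qquad 0<\alpha<1,
\end{equation}
which is the subject of this paper. Such models also occur for granular chains \cite{JP}, along with the logarithmic KdV equation studied in \cite{CP}.

The closest earlier work is by Pelinovsky, Slunyaev, Kokorina, and Pelinovsky \cite{PSKP}. For $\frac15<\alpha<1$, they proved that the second variation of energy at a compacton is positive at fixed momentum, among symmetric perturbations with the same support. They left open the Cauchy problem and the effect of perturbations outside the support. In their simulations, a compacton of slightly wrong width emits waves to the left and turns into a nearby compacton.

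On the variational side, the extremals of the relevant Gagliardo--Nirenberg inequality on the line go back to Sz.-Nagy \cite{Nagy}. Quantitative stability for inequalities with compactly supported extremals was obtained by Gao and Guo \cite{GG}, following work of Zhang and Zhang described there. These results do not concern the time evolution.

For smooth nonlinearities, asymptotic stability of solitary waves was proved by Pego and Weinstein \cite{PW} in weighted spaces and by Martel and Merle \cite{MM01,MM08} in the energy space. These theories do not apply to \eqref{kdv}. The linearized potential blows up at the edges of the compacton and is infinite beyond them, so that no linearization is available for a perturbation which moves the edges. The local Cauchy theory for low powers \cite{LMP,FRRSY} does not apply either, since it concerns the term $|u|^\beta u_x$ with $\beta>0$.

{\em The purpose of this paper is to prove asymptotic stability of compactons for all $\alpha\in(0,1)$, with no condition on the symmetry or the support of the perturbation.} The results are arranged as follows.

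Section~2 recalls the compactons and constructs global weak solutions with a local energy balance (Theorem~\ref{t1}).

Section~3 proves orbital stability in the energy space $H^1\cap L^{1+\alpha}$ (Theorem~\ref{t2}).

Section~4 contains the main result (Theorem~\ref{t3}). A perturbed compacton converges to a nearby compacton in the region $x>-Bt$. The speed $B$ tends to infinity at the optimal rate as the perturbation tends to zero. The main new ingredient is a nonlinear virial inequality across the edges of the support (Lemma~\ref{edge}).

Section~5 treats data with algebraic decay on the right, in particular all small compactly supported perturbations. The profile, the position, and the right edge of the support converge exponentially (Theorem~\ref{t4}).

Section~6 concludes with the questions which remain open.

\section{Compactons and energy solutions}

Constants $C,\kappa>0$ depend only on $\alpha$ unless stated otherwise, and $A\simeq A'$ means $\kappa A\le A'\le CA$. Set
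$$
p=\frac{2}{1-\alpha}>2,\qquad c=p^2,\qquad I=\Big(-\frac\pi2,\frac\pi2\Big),\qquad F(u)=\frac{|u|^{1+\alpha}}{1+\alpha}.
$$
The normalized compacton \cite{R07,PSKP} is $U(x)=[p(p-1)]^{-p/2}\cos^p x$ on $I$, extended by zero. It satisfies $U\in C^2(\R)$, $U'''\in L^1(\R)$, and
\begin{equation}\label{ode}
U''+cU=f(U),\qquad (U')^2+cU^2=2F(U).
\end{equation}
With $U_\lambda(x)=\lambda^pU(x/\lambda)$, the functions $\pm U_\lambda(x-x_0+ct/\lambda^2)$ solve \eqref{kdv}. By the symmetries of the equation, it is enough to study perturbations of $U$.

Let $X=H^1(\R)\cap L^{1+\alpha}(\R)$, and define
\begin{gather*}
e(u)=\tfrac12u_x^2+F(u),\qquad E(u)=\int e(u),\qquad P(u)=\frac12\int u^2,\\
J(u)=3u_x^2+2\alpha F(u),\qquad K(u)=\tfrac32u_{xx}^2+2f'(u)u_x^2+\tfrac12f(u)^2,
\end{gather*}
where $f'(u)u_x^2$ is set to zero on $\{u=0\}$. For every half-line $H$,
\begin{equation}\label{basic}
\sup_H|u|^{\frac{3+\alpha}2}\le C\int_He(u),\qquad e(u)\le C|u|^{1-\alpha}K(u)\quad\text{a.e.}
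\end{equation}
The first bound follows by integrating the derivative of $|u|^{(3+\alpha)/2}$. The second uses $u_x=0$ a.e.\ on $\{u=0\}$. It is the basic effect of sublinearity: small waves carry a flux much larger than their energy.

Formally, solutions of \eqref{kdv} obey
\begin{equation}\label{laws}
\partial_tu^2+\partial_x^3u^2=\partial_xJ(u),\qquad \partial_te(u)+\partial_x^3e(u)=\partial_xK(u).
\end{equation}
In the spirit of suitable weak solutions in fluid mechanics \cite{CKN}, we allow a nonnegative defect in the energy flux.

\begin{definition}
An {\em energy solution} with datum $u_0\in X$ is a continuous distributional solution of \eqref{kdv} on $[0,\infty)\times\R$ with $u(0)=u_0$, $u_{xx}\in L^2_{\rm loc}$, and the following properties.

(i) For all $t\geq0$, $u(t)\in X$ and $E(u(t))\le E(u_0)$.

(ii) There is a Radon measure $\sK\ge K(u)\,dx\,dt$ such that
\begin{equation}\label{balance}
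\iint\Psi_x\,d\sK=\iint(\Psi_t+\Psi_{xxx})\,e(u)\,dx\,dt
\end{equation}
for every smooth $\Psi$ which is compactly supported in $t\in(0,\infty)$, vanishes for $x\ll0$, and is independent of $x$ for $x\gg0$.
\end{definition}

A compacton is an energy solution with $\sK=K(u)\,dx\,dt$, and so is a sum of compactons whose supports stay disjoint. We record three consequences of the definition.

First, $u$ is bounded and weakly continuous in $X$. Hence weighted energies with nonnegative weights are lower semicontinuous in time.

Second, $u_t\in L^2_{\rm loc}H^{-1}_{\rm loc}$, so \eqref{kdv} can be tested with $\phi u$. This gives the first law in \eqref{laws}. Since $J(u)\in L^\infty_tL^1_x$, that law extends to bounded weights with bounded derivatives. Thus $P$ is conserved and $u\in C([0,\infty);L^2)$.

Third, translating a fixed $\Psi$ shows that $\sK([t_1,t_2]\times[k,k+1])$ is bounded uniformly in $k$ for $0<t_1<t_2$. By truncation and mollification, \eqref{balance} extends to the weights used below. These vanish at $-\infty$, have exponentially decaying derivatives, and are translated and dilated in a $C^1$ way in time.

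\begin{theorem}\label{t1}
For every $u_0\in X$ there exists an energy solution with datum $u_0$.
\end{theorem}

\begin{proof}
Let $f_\epsilon(u)=u(u^2+\epsilon^2)^{(\alpha-1)/2}$, with primitive $F_\epsilon$ vanishing at zero. Then $f_\epsilon'>0$ and $0\le F_\epsilon\le F$. Choose $u_{0,\epsilon}\in C_c^\infty$ converging to $u_0$ in $X$. By Kato's theorem \cite{Kato}, the equation $u_t+u_{xxx}+A(u)u_x=0$ is globally well-posed in $H^s$, $s\ge2$, if $A$ is real, smooth, and bounded above. Hence \eqref{kdv} with $f_\epsilon$ in place of $f$ has a global smooth solution $u_\epsilon$ with datum $u_{0,\epsilon}$.

This solution conserves momentum and energy. It satisfies the second law in \eqref{laws}, with $e_\epsilon$ and $K_\epsilon\geq0$ built from $f_\epsilon$. Testing that law with nondecreasing weights gives
$$
\int_0^T\!\!\int_{-r}^rK_\epsilon\le C(T,r,u_0),\qquad
\sup_{t\le T}\int_{2r}^\infty e_\epsilon\le\int_r^\infty e(u_{0,\epsilon})+C(u_0)Tr^{-3}.
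$$
The family $u_\epsilon$ is bounded in $L^\infty H^1\cap L^2_{\rm loc}H^2_{\rm loc}$, and $\partial_tu_\epsilon$ is bounded in $L^\infty H^{-2}_{\rm loc}$. Along a sequence, $u_\epsilon\to u$ locally uniformly and, by interpolation, in $L^2_{\rm loc}H^1_{\rm loc}$. We may also assume that $\partial_xu_\epsilon\to u_x$ a.e.\ and that $K_\epsilon$ converges weakly to a measure $\sK$.

The tail bound gives $e_\epsilon\to e(u)$ in $L^1((0,T)\times(-r,\infty))$, and \eqref{balance} follows. Weak lower semicontinuity and Fatou's lemma give (i) and $\sK\ge K(u)\,dx\,dt$.
\end{proof}

\section{Orbital stability of compactons}

For a perturbation $\eta(y)$ of $U(y)$, write $w=U+\eta$ and
\begin{gather*}
g=f(w)-f(U),\qquad G=F(w)-F(U)-f(U)\eta,\qquad R=g-f'(U)\eta,\\
h=\tfrac12\eta_y^2-\tfrac c2\eta^2+G,\qquad n=\eta_y^2+G,\qquad \cN(\eta)=\int_\R n.
\end{gather*}
The remainder $R$ is used only on $I$ and is set to zero elsewhere. By \eqref{ode},
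\begin{equation}\label{expand}
e(w)-\tfrac c2w^2=(U')^2+(U'\eta)_y+h.
\end{equation}
For $0\le\theta\le1$, we have
\begin{equation}\label{point}
\begin{gathered}
G\simeq\eta g-G\simeq\eta^2(U+|\eta|)^{\alpha-1},\\
U|R|\le CG,\qquad |R|\le CU^{\alpha-1-\theta}|\eta|^{1+\theta}\quad\text{on }I.
\end{gathered}
\end{equation}
Indeed, homogeneity reduces these bounds to $U=0$ or $U=1$. They then follow from the strict convexity of $F$ and the limits $\eta\to0$ and $|\eta|\to\infty$. In particular, $\cN(\eta)\to0$ if and only if $\eta\to0$ in $X$, and $\|\eta\|_{H^1}^2\le C\cN(\eta)$ when $\cN(\eta)\le1$.

Fix an odd function $Z\in C_c^\infty(I)$ with $\int ZU'\ne0$. We use the constraints
\begin{equation}\label{orth}
\int\eta U=\int\eta Z=0.
\end{equation}

\begin{theorem}\label{t2}
There is $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ and $\cN(u_0-U)\le\delta^2$, then every energy solution with datum $u_0$ has the form
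\begin{equation}\label{decomp}
u(t,x)=\lambda(t)^p\,(U+\eta)(t,y),\qquad y=\frac{x-\rho(t)}{\lambda(t)},
\end{equation}
where $\lambda,\rho\in C^1$, the constraints \eqref{orth} hold, $|\rho(0)|\le C\delta$, and
$$
\cN(\eta(t))^{1/2}+|\lambda(t)-1|+|\dot\lambda(t)|+|\dot\rho(t)+c|\le C\delta,\qquad t\ge0.
$$
\end{theorem}

Letting $\delta\to0$ shows that $U(x+ct)$ is the only energy solution with datum $U$.

The proof follows the Lyapunov method of \cite{W86}. Consider the operator
$$
L=-\partial_y^2-c+f'(U)=-\partial_y^2-p^2+(p-1)(p-2)\sec^2y
$$
with form domain $H_0^1(I)$, on which the form is closed by Hardy's inequality. The functions $\cos^{p-1}y\;C_k^{(p-1)}(\sin y)$, $k\geq0$, with Gegenbauer polynomials $C_k^{(p-1)}$, belong to $H_0^1(I)$. They form a complete orthogonal set of eigenfunctions with eigenvalues $(p-1+k)^2-p^2$. Hence $L$ has one negative eigenvalue and $\ker L=\R U'$, as was shown in \cite{PSKP} for $\alpha>\frac15$. With $\Lambda=p-y\partial_y$, differentiation of the equation for $U_\lambda$ at $\lambda=1$ gives
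\begin{equation}\label{VK}
L\Lambda U=-2cU,\qquad \int U\Lambda U=\big(p+\tfrac12\big)\int U^2>0.
\end{equation}

The next lemma is a one-dimensional counterpart of the local estimates in \cite{GG}.

\begin{lemma}\label{coerc}
If $\eta\in H^1(-2,2)$ satisfies \eqref{orth} and $\|\eta\|_\infty$ is small enough, then $\int_{-2}^2h\ge\kappa\int_{-2}^2n$.
\end{lemma}

\begin{proof}
By \eqref{VK}, the form of $L$ is negative at $\Lambda U$, and the $L$-orthogonal complement of $\Lambda U$ is $U^\perp$. Hence the form is nonnegative on $U^\perp$ and vanishes there only on $\R U'$. It is therefore positive on nonzero functions satisfying \eqref{orth}.

Since $n\le2h+c\eta^2$, it suffices to prove $\int h\ge\kappa\int\eta^2$. Otherwise there are $\eta_k\to0$ in $L^\infty$ such that $z_k=\eta_k/\|\eta_k\|_2$ satisfies
$$
\int_{-2}^2\Big(\tfrac12(z_k')^2+\frac{G(\eta_k)}{\|\eta_k\|_2^2}\Big)\le\frac c2+o(1).
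$$
A subsequence converges uniformly and weakly in $H^1$ to some $z$ with $\|z\|_2=1$ which satisfies \eqref{orth}. Outside $I$, we have $G(\eta_k)\ge\kappa\|\eta_k\|_\infty^{\alpha-1}\eta_k^2$. Hence $z=0$ there, and $z\in H_0^1(I)$. Fatou's lemma on $I$ gives $\langle Lz,z\rangle\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
As long as $u(t)$ is close in $L^2$ to a translate of $U$, the implicit function theorem gives \eqref{decomp} with \eqref{orth}, and with $|\lambda-1|+\|\eta\|_2$ bounded by a multiple of that distance. Here the Jacobian is invertible by \eqref{VK} and the choice of $Z$. The parameters are $C^1$ because $u_t$ is weakly continuous in $H^{-2}_{\rm loc}$ and $U\in H^2$. The energy bound and interpolation show that $\|\eta\|_\infty$ is small.

Conservation of $P(u)=\lambda^{2p+1}(P(U)+\frac12\|\eta\|_2^2)$ gives $|\lambda-1|\le C(\delta+\|\eta\|_2^2)$. Let $S=E-cP$, for which $U$ is a critical point. By \eqref{expand} and \eqref{orth},
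$$
S(u)=S(U)+\lambda^{2p-1}\int h+O\big(|\lambda-1|^2+|\lambda-1|\,\|\eta\|_2^2\big).
$$
On the other hand, $S(u)\le S(u_0)\le S(U)+C\delta^2$. Lemma~\ref{coerc}, together with $h\ge\frac12e(w)$ outside $I$, now gives $\cN(\eta)+|\lambda-1|^2\le C\delta^2$. By continuity in $L^2$, the decomposition persists for all $t\geq0$.

Introduce a new time $s$ with $s(0)=0$ and $ds=\lambda^{-3}dt$. Set $a=\lambda_s/\lambda$ and $b=c+\rho_s/\lambda$. Then
\begin{equation}\label{eta}
\eta_s=v_y+bw_y-a\Lambda w,\qquad v=-w_{yy}-cw+f(w)=-\eta_{yy}-c\eta+g.
\end{equation}
Test \eqref{eta} with $Z$ and with $U$. We have $\int Z'v=O(\|\eta\|_{L^2(I)})$. Since $U'''=(f'(U)-c)U'\in L^1(I)$, we also have $\int U'v=\int U'R$. By \eqref{point} with $\theta=\alpha/2$,
$$
\int|U'R|\le C\|\eta\|_{L^\infty(I)}^{1+\alpha/2}\int_I|U'|U^{\alpha/2-1}\le C\|\eta\|_{L^\infty(I)}^{1+\alpha/2}.
$$
Solving the resulting linear system for $a$ and $b$ gives
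\begin{equation}\label{ab}
|b|\le C\|\eta\|_{L^2(I)},\qquad |a|\le C\|\eta\|_{L^\infty(I)}^{1+\alpha/2}.
\end{equation}
Since $\dot\lambda=a/\lambda^2$ and $\dot\rho=(b-c)/\lambda^2$, the proof is complete.
\end{proof}

\section{Asymptotic stability of compactons}

\begin{theorem}\label{t3}
Let $\nu=4(1-\alpha)/(3+\alpha)$. There are $\delta_0,\kappa_0>0$, depending only on $\alpha$, such that every solution in Theorem~\ref{t2} satisfies
\begin{equation}\label{integrated}
\int_0^\infty\!\!\int_\R\ee^{-|y|}\,n\,dy\,dt\le C\delta^2.
\end{equation}
Moreover, $\lambda(t)\to\lambda_+$ and $\dot\rho(t)\to-c/\lambda_+^2$ as $t\to\infty$ for some $\lambda_+>0$. With $B=\kappa_0\delta^{-\nu}$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\big\|u(t)-U_{\lambda_+}(\cdot-\rho(t))\big\|_{(H^1\cap L^{1+\alpha})(-Bt,\infty)}=0.
\end{equation}
\end{theorem}

The exponent $\nu$ cannot be increased. For small $\ell$, the function $U(x+ct)+U_\ell(x+4+ct/\ell^2)$ is an energy solution with $\delta^2\simeq\ell^{2p-1}$. Its small compacton does not decay and has speed $c/\ell^2\simeq\delta^{-\nu}$.

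In order to prove the theorem, we first bound the energy flux outside the compacton. We then control the perturbation up to and across the edges by this flux and by $\|\eta\|_{L^2(I)}$. Finally, we estimate $\|\eta\|_{L^2(I)}$ with the linearized equation.

We work in the variables $(s,y)$ and keep the notation $\sK$ for the rescaled measure, so that $\sK\ge K(w)\,dy\,ds$. Integrals in $y$ against $\sK$ are measures on the $s$-axis, and differential inequalities are meant in the sense of distributions. The symbol $o(1)$ denotes a constant which tends to zero with $\delta$. Set $\omega=\ee^{-|y|}$ and
$$
\cD=\int\omega n,\qquad \cF_\pm=\int_{\pm y\ge3}\omega\,d\sK,\qquad \cF=\cF_++\cF_-.
$$
By Theorem~\ref{t2}, \eqref{basic}, and \eqref{ab},
\begin{equation}\label{small}
n\simeq e(w)\le C\delta^\nu K(w)\quad\text{and}\quad\eta^2\le C\delta^\nu n\quad\text{outside }I,\qquad |a|\le o(1)\cD^{1/2}.
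\end{equation}
The Cauchy--Schwarz inequality also gives $\int|y|\omega n\le C\delta\cD^{1/2}$.

\subsection{Localized energy}

For a weight $\psi(y)$, the balance laws become
\begin{align}
\frac d{ds}\int\psi e&=-\int\psi'd\sK+\int\big[\psi'''+(c-b-ay)\psi'-(2p-1)a\psi\big]e,\label{le}\\
\frac d{ds}\int\psi w^2&=-\int\psi'J+\int\big[\psi'''+(c-b-ay)\psi'-(2p+1)a\psi\big]w^2,\label{lm}
\end{align}
where $e=e(w)$ and $J=J(w)$.

\begin{lemma}\label{rel}
Let $\psi$ be smooth, constant near $\pm\frac\pi2$, and nondecreasing on $I$, with $|\psi^{(k)}|\le C\omega$ for $0\le k\le3$. For small $\delta$,
\begin{multline*}
\frac d{ds}\int\psi h+\int_{\R\setminus I}\psi'd\sK+\int_I\Big(\tfrac12\psi'v^2-(\psi'\eta_y)_yv\Big)\\
\le C\int_{\R\setminus I}(|\psi'|+|\psi'''|)e-b\int\psi'U''\eta+o(1)\cD.
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{expand}, $\int\psi h=\int\psi(e-\frac c2w^2)+\int\psi'U'\eta+{\rm const}$. We differentiate using \eqref{le}, \eqref{lm}, and \eqref{eta}.

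Consider first the terms without $a$ and $b$. Outside $I$ we use $J+w^2\le Ce$. On $I\cap{\rm supp}\,\psi'$ we have $w>0$ and $\sK\ge K(w)\,dy\,ds$. There we use the identity
$$
K-\tfrac c2J-(\partial_y^2+c)\big(e-\tfrac c2w^2\big)=\tfrac12v^2+w_yv_y,
$$
which is checked directly for smooth positive $w$ and holds weakly for positive $w\in H^2$. The derivative of $\int\psi'U'\eta$ contributes $-\int(\psi'U')'v$, which changes $w_y$ to $\eta_y$ in the resulting integral.

By \eqref{expand}, the terms with $b$ add up to $-b\int\psi'(U''\eta+h)$. The terms with $a$ add up to $aM$, where
$$
M=-\int y\psi'\big(e-\tfrac c2w^2\big)-\int\psi\big((2p-1)e-(2p+1)\tfrac c2w^2\big)-\int\psi'U'\Lambda w.
$$
This expression vanishes at $\eta=0$, since $p(UU')'=(2p-1)(U')^2-cU^2$ by \eqref{ode}. Therefore $|M|\le C\cD^{1/2}+C\int|y|\omega n\le C\cD^{1/2}$, and $|aM|\le o(1)\cD$.
\end{proof}

Let $0\le\chi_1\le1$ be a smooth even function, equal to $0$ for $|y|\le2$ and to $1$ for $|y|\ge3$. By \eqref{small} and Young's inequality, for any fixed $C_0$,
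\begin{equation}\label{absorb}
C_0\chi_1^2e\le\tfrac12\chi_1^4K+o(1)e\qquad\text{outside }I.
\end{equation}

Let $\psi_+=0$ for $y\le0$ and $\psi_+'=\chi_1^4\omega$ for $y\ge0$. Then $|\psi_+'|+|\psi_+'''|\le C\chi_1^2\omega$. By \eqref{le} and \eqref{absorb}, the quantity $\cR=\lambda^{2p-1}\int\psi_+e$ satisfies
\begin{equation}\label{right}
\cR_s+\kappa\cF_+\le o(1)\cD,\qquad0\le\cR\le C\delta^2.
\end{equation}

Next, let $\psi_-(y)=\int_{-\infty}^{\min(y,0)}\chi_1^4\omega$ for $y\le3$, and let $\psi_-$ decrease smoothly to zero on $[3,4]$. Put $\cH=\int\psi_-h$. Lemmas~\ref{coerc} and~\ref{rel} and \eqref{absorb} give
\begin{equation}\label{left}
\cH_s+\kappa\cF_-\le C\cF_++o(1)\cD,\qquad\kappa\int_{y\le3}\omega n\le\cH\le C\cD.
\end{equation}

Finally, fix $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$. Let $\psi_0(y)=\int_{-\infty}^y\chi^4$ for $y\le3$, again cut off on $[3,4]$. On ${\rm supp}\,\chi$ we have $v=-\eta_{yy}+O(|\eta|)$. Young's inequality gives
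$$
\int_I\Big(\tfrac12\chi^4v^2-(\chi^4\eta_y)_yv\Big)\ge\int\chi^4\eta_{yy}^2-C\int\chi^2\eta_y^2-C\int_I\eta^2.
$$
Integration by parts gives $\int\chi^2\eta_y^2\le\epsilon\int\chi^4\eta_{yy}^2+C_\epsilon\int_I\eta^2$ for any $\epsilon>0$. Hence, by Lemma~\ref{rel} and \eqref{ab},
\begin{equation}\label{interior}
\frac d{ds}\int\psi_0h+\int\chi^2\eta_y^2\le C\|\eta\|_{L^2(I)}^2+C\cF_++o(1)\cD.
\end{equation}
The constants here depend on $\chi$, which will be chosen in terms of $\alpha$ only.

\subsection{The edges of the compacton}

Near the edges, $\eta$ need not be small compared with $U$, and $w$ may change sign. The following inequality takes the place of linearization there.

\begin{lemma}\label{edge}
Let $0<d_0<1$ and $\Sigma=\{\frac\pi2-d_0\le|y|\le3\}$. Let $w\in H^1(\R)$ be positive for $|y|\le\frac\pi2-d_0$. Then, with $\kappa$ independent of $d_0$,
$$
\int_\Sigma\Big(\tfrac32\eta_y^2+\eta g-G-pUR\Big)\ge\kappa\int_\Sigma n-c\int_I\eta^2.
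$$
\end{lemma}

\begin{proof}
Put $A=\eta g-G-pUR$. Where $w\ge0$, concavity of $f$ gives $R\le0$, so $A\ge\kappa G$. Where $w=-z<0$, we have $G\simeq z^{1+\alpha}+U^{1+\alpha}$. Using $p(1-\alpha)=2$, we also find
\begin{equation}\label{A}
A=\frac\alpha{1+\alpha}z^{1+\alpha}+(p+1)Uz^\alpha+\frac{3+2\alpha}{1+\alpha}U^{1+\alpha}-(p-2)U^\alpha z.
\end{equation}

Suppose that $\frac13\le\alpha<1$. By the arithmetic--geometric mean inequality with weights $1-\alpha$ and $\alpha$, the sum of the first two terms in \eqref{A} is at least $\frac12\ee^{\Phi(\alpha)}(p-2)U^\alpha z$, where
$$
\Phi(\alpha)=\alpha\log(3-\alpha)-2\alpha\log\alpha-(1-\alpha)\log(1+\alpha).
$$
The function $\Phi$ is concave, since
$$
\Phi''(\alpha)=-\frac2{3-\alpha}-\frac\alpha{(3-\alpha)^2}-\frac2\alpha+\frac{3+\alpha}{(1+\alpha)^2}<0.
$$
Also $\Phi(1)=\log2$ and $\Phi(\frac13)=\frac13\log\frac{27}2>\log2$. Thus $\ee^{\Phi(\alpha)}>2$, and $A\ge\kappa G$ pointwise.

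Suppose that $0<\alpha<\frac13$, so that $p-2<1$. Put $z=\max(-w,0)$. By \eqref{ode} and $U'(\pm\frac\pi2)=0$,
\begin{align*}
\int_IU^\alpha z&=-\int_IU'z_y+c\int_IUz=\int_{I\cap\{w<0\}}U'(U'+\eta_y)+c\int_IUz\\
&\le\int_{I\cap\{w<0\}}\Big(\eta_y^2+\tfrac54(U')^2\Big)+c\int_I\eta^2.
\end{align*}
Here $I\cap\{w<0\}\subset\Sigma$. By \eqref{ode}, $\frac54(U')^2\le\frac5{2(1+\alpha)}U^{1+\alpha}$, and this coefficient is smaller than that of the third term in \eqref{A}. Since $\frac32\eta_y^2$ is also available, the claim follows.
\end{proof}

Take $\phi\in C_c^\infty(-4,4)$ with $\phi(y)=y\mp\frac\pi2$ for $\frac\pi2-d_0\le\pm y\le3$. Thus $\phi$ vanishes at both edges and $\phi'=1$ on $\Sigma$. Multiply \eqref{eta} by $\phi\eta$ and use $G_y=g\eta_y+U'R$ to obtain
\begin{multline*}
\frac d{ds}\frac12\int\phi\eta^2+\int\Big[\phi'\big(\tfrac32\eta_y^2+\eta g-G\big)-\phi U'R\Big]\\
=\frac12\int(\phi'''+c\phi')\eta^2+\int\phi\eta\,(bw_y-a\Lambda w).
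\end{multline*}
By \eqref{ab} and \eqref{small}, the right side is at most $C\|\eta\|_{L^2(I)}^2+o(1)\cD$.

On $\Sigma\cap I$ we have $\phi U'=pU\,d\cot d$, where $d=\frac\pi2-|y|$. Hence $|\phi U'R-pUR|\le Cd_0^2G$ by \eqref{point}. Fix $d_0$ so small that this error is absorbed in Lemma~\ref{edge}. Then choose $\chi=1$ for $|y|\le\frac\pi2-d_0$. For small $\delta$, the positivity assumption of that lemma holds.

The contribution of $|y|\le\frac\pi2-d_0$ is bounded by $C\int\chi^2\eta_y^2+C\|\eta\|_{L^2(I)}^2$. The contribution of $|y|\ge3$, including that to $\cD$, is bounded by $C\cF$. Adding a large multiple of \eqref{interior} and absorbing $o(1)\cD$, we obtain a functional $\mathcal G$ such that
\begin{equation}\label{virial}
\mathcal G_s+\cD\le C\|\eta\|_{L^2(I)}^2+C\cF,\qquad|\mathcal G|\le C\cD.
\end{equation}

\subsection{The linearized problem}

It remains to show that the perturbation cannot stay on $I$ without producing a flux outside. We use compactness and uniqueness, as for the KdV equation on an interval \cite{Rosier}, followed by a Fourier transform in time, as in \cite{BZ}. The uniqueness step relies on the dual virial identity of Martel \cite{M06} and Martel and Merle \cite{MM08}, whose weight $-U'/U=p\tan y$ is singular here.

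Let $\Omega=(-4,4)$. Let $\cZ$ be the space of real $\zeta\in C_c^\infty(\Omega)$ which are constant near each of the intervals $[-3,-\frac\pi2]$ and $[\frac\pi2,3]$ and satisfy $\int\zeta U'=0$. For $\tau\in\R$, put
$$
\ell_\tau(\eta,\zeta)=i\tau\int_\Omega\eta\zeta+\int_I\eta\,L\zeta'.
$$

\begin{lemma}\label{hautus}
For every $\epsilon>0$ there are $\zeta_1,\dots,\zeta_m\in\cZ$ and $C_\epsilon$ such that
$$
\|\eta\|_{L^2(I)}^2\le\epsilon\|\eta\|_{H^1(\Omega)}^2+C_\epsilon\Big(\|\eta\|_{L^2(\Omega\setminus I)}^2+\sum_{j=1}^m|\ell_\tau(\eta,\zeta_j)|^2\Big)
$$
for all $\tau\in\R$ and all complex $\eta\in H^1(\Omega)$ satisfying \eqref{orth}.
\end{lemma}

\begin{proof}
Choose a sequence $\zeta_j$ which is dense in $\cZ$ for the norm $\|\zeta\|_{L^2(\Omega)}+\|L\zeta'\|_{L^2(I)}$. If the claim fails, then for every $k$ it fails with $m=C_\epsilon=k$, for some $\tau_k$ and some $\eta_k$ with $\|\eta_k\|_{L^2(I)}=1$. The sequence $\eta_k$ is bounded in $H^1(\Omega)$. A subsequence converges uniformly to a nonzero $\eta\in H_0^1(I)$, extended by zero, which satisfies \eqref{orth}.

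If $\tau_k$ is unbounded, then $\int\eta\zeta=0$ for all $\zeta\in\cZ$. Hence $\eta\in\mathbb CU'$, which contradicts \eqref{orth}.

Otherwise we may assume $\tau_k\to\tau$, and $\ell_\tau(\eta,\cdot)$ vanishes on $\cZ$. Consequently, for some $\gamma\in\mathbb C$,
$$
\int_I(i\tau\eta-\gamma U')\zeta+\int_I\eta L\zeta'=0\qquad\text{whenever }\zeta'\in C_c^\infty(I).
$$
Put $z(y)=\int_{-\pi/2}^y(i\tau\eta-\gamma U')$. The choice $\zeta=1$ gives $z(\frac\pi2)=0$. Integration by parts then gives $L\eta=z$ on $I$.

If $\tau=0$, then $z=-\gamma U$. By \eqref{VK}, $\eta$ is a combination of $\Lambda U$ and $U'$, which contradicts \eqref{orth}.

If $\tau\ne0$, then $z'\in H_0^1(I)$ and $Lz'=i\tau z$. The ends of $I$ are regular singular points of this third-order equation, with exponents $0$, $3-p$, and $p$. With $d=\frac\pi2-|y|$, we know that $z=O(d^{3/2})$. Since $3-p<1$, near each end $z$ is a multiple of the Frobenius solution with exponent $p$. Thus $z^{(k)}=O(d^{p-k})$.

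Let $\mu=\tan y$. Using $\mu'=1+\mu^2$ and $U'=-p\mu U$, we find
$$
\big(\mu(f'(U)-c)\big)'-\mu'''=3\mu'\big(p(p-3)\mu^2-p\big)=3(\mu'U')'/U.
$$
Multiply $Lz'=i\tau z$ by $\mu\bar z$ and take real parts. All boundary terms are $O(d^{2p-3})$ and vanish, so
$$
0=-{\rm Re}\int_I\mu\bar z\,Lz'=\frac32\int_I\Big(\mu'|z'|^2+\frac{(\mu'U')'}U|z|^2\Big)=\frac32\int_I\mu'U^2\Big|\Big(\frac zU\Big)'\Big|^2.
$$
Hence $z\in\mathbb CU$. Then $i\tau z=Lz'=0$, so $z=0$ and $\eta\in\mathbb CU'$. This again contradicts \eqref{orth}.
\end{proof}

\begin{lemma}\label{main}
For small $\delta$ and all real $\vartheta\in C_c^\infty(0,\infty)$,
\begin{equation}\label{cacc}
\int\vartheta^2\cD\,ds\le C\int(\vartheta')^2\cD\,ds+C\int\vartheta^2d\cF_+.
\end{equation}
\end{lemma}

\begin{proof}
Write
$$
Y_0=\int\vartheta^2\|\eta\|_{L^2(I)}^2,\quad Y_1=\int\vartheta^2\cD,\quad Y_2=\int(\vartheta')^2\cD,\quad Y_\pm=\int\vartheta^2d\cF_\pm.
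$$
For $\zeta\in\cZ$, equation \eqref{eta} and $\int\zeta U'=0$ give
$$
\frac d{ds}\int\eta\zeta+\int_I\eta L\zeta'=-\int_I\zeta'R-\int_{3\le|y|\le4}\zeta'v+b\int\zeta\eta_y-a\int\zeta\Lambda w.
$$
Since $v^2\le CK(w)$ outside $I$, the square of the right side is at most $C_\zeta(o(1)\cD+\cF)$. Apply Lemma~\ref{hautus} to the Fourier transform of $\vartheta\eta$ in $s$, which satisfies \eqref{orth}, and integrate in $\tau$. Plancherel's theorem and \eqref{small} yield
$$
Y_0\le C\epsilon Y_1+C_\epsilon\big(o(1)Y_1+Y_2+Y_++Y_-\big).
$$
Testing \eqref{virial} and \eqref{left} with $\vartheta^2$ gives
$$
Y_1\le C\big(Y_0+Y_++Y_-+\sqrt{Y_1Y_2}\big),\qquad Y_-\le C\big(Y_++\sqrt{Y_1Y_2}\big)+o(1)Y_1.
$$
Choose first $\epsilon$ and then $\delta$ small. The three inequalities imply $Y_1\le C(Y_2+Y_+)$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Take $0\le\vartheta\le1$ supported in $(0,s_1+1)$, with $\vartheta=1$ on $[1,s_1]$ and $|\vartheta'|\le2$. Since $\cD+\cR\le C\delta^2$, inequalities \eqref{right} and \eqref{cacc} give $Y_1+Y_+\le C\delta^2$. Letting $s_1\to\infty$, we obtain
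\begin{equation}\label{finite}
\int_0^\infty\cD\,ds+\cF_+([1,\infty))\le C\delta^2,
\end{equation}
which proves \eqref{integrated}. Averaging \eqref{left} and \eqref{right} over the starting time and using lower semicontinuity, we get for every $s\geq2$
\begin{equation}\label{pointwise}
\cH(s)\le C\int_{s-1}^{s+1}\cD+C\cF_+([s-1,s+1]),\qquad\cR(s)\le\int_{s-1}^{s+1}(\cR+\cD).
\end{equation}
In particular, $\cH\to0$.

For the distant regions we use the monotonicity method of \cite{MM01}. Let $\Theta(x)=(1+\ee^{-x})^{-1}$, so that $|\Theta''|,|\Theta'''|\le\Theta'\le\ee^{-|x|}$. Let $\beta(t)$ be an affine function with slope $-4B$, and put $\cI(t)=\int\Theta(x-\beta(t))e(u)\,dx$.

Choose $\kappa_0$ so small that \eqref{small} gives $(4B+1)e(u)\le K(u)$ for $|x-\rho|>\frac\pi2\lambda$. Then \eqref{balance} yields $\dot\cI\le CB\ee^{-|\beta-\rho|}$. For small $\delta$ we also have $|\dot\rho|\le B$, so $\beta-\rho$ decreases at rate at least $3B$. Therefore
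\begin{equation}\label{mono}
\cI(t)\le\int_{t_1}^{t_1+1}\cI+C\ee^{-r}\qquad\text{if $t\ge t_1+1$ and $|\beta-\rho|\ge r$ on $[t_1,t]$.}
\end{equation}

First take $t_1=0$ and $\beta(t)=\rho(t)+r$. The integral in \eqref{mono} tends to zero as $t\to\infty$, so
$$
\limsup_{t\to\infty}\int_{x>\rho(t)+r}e(u)\le C\ee^{-r}.
$$
We have $\cR\le C\ee^{2r}\cD+C\int_{x>\rho+r}e(u)$, and $r$ is arbitrary. Hence \eqref{finite} and \eqref{pointwise} give $\cR\to0$. It follows that $\cD\le C(\cH+\cR)\to0$.

Next, take $\psi\in C_c^\infty(-3,3)$ equal to one on $[-2,2]$. By \eqref{lm} and \eqref{orth}, the quantity
$$
\lambda^{2p+1}\int\psi w^2=\lambda^{2p+1}\Big(\int U^2+\int\psi\eta^2\Big)
$$
has $s$-derivative $O(\cD)$. Thus $\lambda$ has a limit $\lambda_+$, and
\begin{equation}\label{lam}
|\lambda(s)-\lambda_+|\le C\cD(s)+C\int_s^\infty\cD.
\end{equation}
The limit of $\dot\rho$ follows from \eqref{ab}.

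Finally, put $\mathcal Q=\cD^{1/2}+\cR+|\lambda-\lambda_+|$. Apply \eqref{mono} with $t_1=t/2$ and $\beta(t_1)=\rho(t_1)-r$, where $r\geq2$. On $[t_1,t_1+1]$ we have $\beta\ge\rho-r-5B$. Splitting the integral at $x=\rho-2r-5B$ gives
$$
\cI\le E(U_{\lambda_+})+C_B\ee^{4r}\mathcal Q+C\ee^{-r}
$$
on that time interval. At time $t$, the region $|x-\rho|\le\frac\pi2\lambda$ contributes at least $E(U_{\lambda_+})-C\mathcal Q-C\ee^{-r}$ to $\cI$. Also $\beta(t)\le-Bt$ for large $t$. Consequently,
\begin{equation}\label{last}
\int_{x>-Bt,\ |x-\rho|>\frac\pi2\lambda}e(u(t))\le C\ee^{-r}+C_B\ee^{4r}\sup_{t'\ge t/2}\mathcal Q(t').
\end{equation}
Let $t\to\infty$ and then $r\to\infty$. Together with $\cD\to0$ and $\lambda\to\lambda_+$, this proves \eqref{conv}. \qed

\section{Exponential convergence}

\begin{theorem}\label{t4}
There are $\delta_0,\sigma>0$, depending only on $\alpha$, with the following property. In the setting of Theorem~\ref{t3}, assume also that
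\begin{equation}\label{tail}
\sup_{r>0}\ r^{p+\frac12}\int_r^\infty u_0^2\,dx<\infty.
\end{equation}
Then there are $x_+$, $T_*$, and $C_*$, depending on the solution, such that the right edge $\Gamma(t)=\sup{\rm supp}\,u(t)$ is finite for $t\ge T_*$. With $\rho_+(t)=x_+-ct/\lambda_+^2$, we have for $t\ge T_*$
$$
\big\|u(t)-U_{\lambda_+}(\cdot-\rho_+(t))\big\|_{(H^1\cap L^{1+\alpha})(-Bt,\infty)}+\Big|\Gamma(t)-\rho_+(t)-\frac\pi2\lambda_+\Big|\le C_*\ee^{-\sigma t}.
$$
\end{theorem}

The supremum in \eqref{tail} need not be small. The exponent is the one suggested by scaling: a compacton with momentum of order $r^{-p-1/2}$ has speed of order $r$.

In order to prove the theorem, we show that nothing reaches the compacton from the right after a finite time. Similar shrinking of supports is known for parabolic equations with singular convection or strong absorption \cite{GK,ADS}, and the next lemma adapts the energy method used for the latter.

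Put $N=2p+1$. For $t_0<T$, $x_0\in\R$, and integers $j\ge j_0$, define
$$
\beta_j(t)=x_0+4^j(T-t)+\sum_{k=j_0}^{j-1}k^22^{-k},\qquad m_j(t)=\int_{\beta_j(t)}^\infty u(t)^2\,dx.
$$

\begin{lemma}\label{front}
There are $\epsilon_0>0$ and $j_*$, depending only on $\alpha$, such that the following holds for the solutions in Theorem~\ref{t2}. Suppose that $j_0\ge j_*$ and
$$
\sup_{[t_0,T]}m_{j_0}\le\epsilon_02^{-Nj_0},\qquad m_j(t_0)\le\tfrac14\epsilon_02^{-N(j+1)}\quad\text{for all }j\ge j_0.
$$
Then $u(T,x)=0$ for $x\ge x_0+\sum_{k\ge j_0}k^22^{-k}$.
\end{lemma}

\begin{proof}
On a unit interval, compactness of the Sobolev embedding and H\"older's inequality give
$$
\|z\|_2^2\le\tfrac15\|z'\|_2^2+C\|z\|_{1+\alpha}^2\le\tfrac15\|z'\|_2^2+C\|z\|_2^{1-\alpha}\|z\|_{1+\alpha}^{1+\alpha}.
$$
By scaling, there is $\epsilon_0>0$ such that, for every interval $Q$ of length $2^{-j}$,
\begin{equation}\label{ehr}
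\int_Qu^2\le\epsilon_02^{-Nj}\quad\Longrightarrow\quad15\cdot4^j\int_Qu^2\le\int_QJ(u).
\end{equation}

We prove by induction that $m_j\le\epsilon_02^{-Nj}$ on $[t_0,T]$. Assume this for some $j$, and take $\Psi=\Theta(2^j(x-\beta_{j+1}(t)))$. The momentum law gives
$$
\frac d{dt}\int\Psi u^2\le\int\Psi_x\big(5\cdot4^ju^2-J(u)\big).
$$
Divide $(\beta_j(t),\infty)$ into intervals of length $2^{-j}$. On each of them $\Psi_x$ varies by a factor less than $3$, so their contribution is nonpositive by \eqref{ehr}. For $x\le\beta_j(t)$,
$$
\Psi+2^{-j}\Psi_x\le2\exp\big(-j^2-3\cdot8^j(T-t)\big).
$$
Integrating in time and using conservation of $P$, we obtain
$$
m_{j+1}(t)\le2\int\Psi u^2\le2m_j(t_0)+C\ee^{-j^2}\le\epsilon_02^{-N(j+1)},
$$
provided that $j_*$ is large. Letting $j\to\infty$ at $t=T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\xi=\rho+\frac\pi2\lambda$ be the right edge of the modulated compacton. Fix $j_0\ge j_*$, depending only on $\alpha$, such that $4^{j_0}\ge2\sup|\dot\xi|$ and $\sum_{k\ge j_0}k^22^{-k}\le\frac1{10}$.

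Apply Lemma~\ref{front} with $t_0=0$ and $x_0=\xi(T)$. Since $\beta_{j_0}\ge\xi$ on $[0,T]$, we have $m_{j_0}\le C\delta^2$, and the first hypothesis holds for small $\delta$. Since $\beta_j(0)\ge\frac124^jT$, condition \eqref{tail} gives $m_j(0)\le C_*T^{-N/2}2^{-Nj}$. The second hypothesis therefore holds for all large $T$. We conclude that $w=0$ for $y\ge2$ and $s\ge s_0$, for some $s_0$.

For $s>s_0$ we now have $\cR=0$, and \eqref{right} gives $\cF_+\le o(1)\cD$. Thus \eqref{cacc} becomes
$$
\int\vartheta^2\cD\le C_1\int(\vartheta')^2\cD
$$
for $\vartheta$ supported in $(s_0,\infty)$. By \eqref{finite}, this extends to bounded Lipschitz functions $\vartheta$. Take $\vartheta=\ee^{\sigma_1\min(s,s_1)}$, cut off on $[s_0,s_0+1]$, with $4C_1\sigma_1^2=1$. Absorbing the main term on the right and letting $s_1\to\infty$, we find $\int_0^\infty\ee^{2\sigma_1s}\cD\,ds<\infty$. Then \eqref{pointwise} gives $\cD(s)\le C_*\ee^{-2\sigma_1s}$.

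By \eqref{lam} and \eqref{ab}, both $\lambda-\lambda_+$ and $\dot\rho+c/\lambda_+^2$ decay exponentially. This defines $x_+$ such that $\rho-\rho_+$ decays exponentially. Taking $r$ in \eqref{last} to be a small multiple of $t$ proves the bound on the norm.

It remains to locate the edge. Since $U\simeq(\frac\pi2-|y|)^p$ on $I$ and $\|\eta\|_{L^\infty(I)}\le C\cD^{1/2}$, we have $\Gamma\ge\xi-C\cD^{1/(2p)}$.

For the upper bound, apply Lemma~\ref{front} again with $t_0=T-1$ and $x_0=\xi(T)$. This time let $j_0$ be the integer part of $\sigma_2T$, with $\sigma_2>0$ small. For large $T$, we have $m_j(t_0)=0$ for all $j\geq j_0$, and $m_{j_0}\le C\cD\le\epsilon_02^{-Nj_0}$ on $[T-1,T]$. Hence $\Gamma(T)\le\xi(T)+Cj_0^22^{-j_0}$. All the rates obtained depend only on $\alpha$.
\end{proof}

\section{Conclusion}

Compactons of the sublinear KdV equation are asymptotically stable in the energy space for the whole range $0<\alpha<1$. The restrictions in \cite{PSKP} on the power, the symmetry, and the support are not needed. Perturbations outside the support, which appeared there as a possible source of instability, are harmless. Their energy is positive because of the subquadratic term, and they travel to the left much faster than the compacton. For perturbations which decay on the right as in \eqref{tail}, the relaxation is exponential, and even the edge of the support converges.

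Several questions remain open. We have not proved uniqueness of energy solutions for general data, or conservation of their energy. The stability theorems need neither, since they hold for every energy solution. The rate $\sigma$ comes from a compactness argument and is not explicit. Collisions of compactons and the resolution of large pulses into trains of compactons, both observed numerically in \cite{PSKP}, are not covered by our results.

\begin{thebibliography}{99}

\bibitem{ADS} S. Antontsev, J.I. D\'iaz, and S.I. Shmarev, The support shrinking properties for solutions of quasilinear parabolic equations with strong absorption terms, Ann. Fac. Sci. Toulouse Math. (6) {\bf 4} (1995), 5--30.

\bibitem{BZ} N. Burq and M. Zworski, Geometric control in the presence of a black box, J. Amer. Math. Soc. {\bf 17} (2004), 443--471.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. {\bf 35} (1982), 771--831.

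\bibitem{CP} R. Carles and D. Pelinovsky, On the orbital stability of Gaussian solitary waves in the log-KdV equation, Nonlinearity {\bf 27} (2014), 3185--3202.

\bibitem{FRRSY} I. Friedman, O. Ria\~no, S. Roudenko, D. Son, and K. Yang, Well-posedness and dynamics of solutions to the generalized KdV with low power nonlinearity, arXiv:2202.01130.

\bibitem{GG} F. Gao and Y. Guo, Sharp stability for Gagliardo--Nirenberg--Sobolev inequalities with compactly supported extremals, arXiv:2612.49640.

\bibitem{GHM} P. Germain, B. Harrop-Griffiths, and J.L. Marzuola, Compactons and their variational properties for degenerate KdV and NLS in dimension 1, arXiv:1709.05031.

\bibitem{GK} B.H. Gilding and R. Kersner, Instantaneous shrinking in nonlinear diffusion-convection, Proc. Amer. Math. Soc. {\bf 109} (1990), 385--394.

\bibitem{HRS} S. Hakkaev, A. Ramadan, and A.G. Stefanov, On the stability of the compacton waves for the degenerate KdV and NLS models, arXiv:2110.03030.

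\bibitem{JP} G. James and D. Pelinovsky, Gaussian solitary waves and compactons in Fermi--Pasta--Ulam lattices with Hertzian potentials, Proc. R. Soc. A {\bf 470} (2014), 20130462.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, Adv. Math. Suppl. Stud. {\bf 8} (1983), 93--128.

\bibitem{LMP} F. Linares, H. Miyazaki, and G. Ponce, On a class of solutions to the generalized KdV type equation, arXiv:1802.07345.

\bibitem{M06} Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, SIAM J. Math. Anal. {\bf 38} (2006), 759--781.

\bibitem{MM01} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. {\bf 157} (2001), 219--254.

\bibitem{MM08} Y. Martel and F. Merle, Asymptotic stability of solitons of the gKdV equations with general nonlinearity, Math. Ann. {\bf 341} (2008), 391--427.

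\bibitem{PW} R.L. Pego and M.I. Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. {\bf 164} (1994), 305--349.

\bibitem{PSKP} D.E. Pelinovsky, A.V. Slunyaev, A.V. Kokorina, and E.N. Pelinovsky, Stability and interaction of compactons in the sublinear KdV equation, Commun. Nonlinear Sci. Numer. Simul. {\bf 101} (2021), 105855.

\bibitem{R07} P. Rosenau, Compactification of patterns by a singular convection or stress, Phys. Rev. Lett. {\bf 99} (2007), 234102.

\bibitem{RH} P. Rosenau and J.M. Hyman, Compactons: solitons with finite wavelength, Phys. Rev. Lett. {\bf 70} (1993), 564--567.

\bibitem{Rosier} L. Rosier, Exact boundary controllability for the Korteweg--de Vries equation on a bounded domain, ESAIM Control Optim. Calc. Var. {\bf 2} (1997), 33--55.

\bibitem{Nagy} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, Acta Sci. Math. (Szeged) {\bf 10} (1941), 64--74.

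\bibitem{W86} M.I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, Comm. Pure Appl. Math. {\bf 39} (1986), 51--67.

\end{thebibliography}

\end{document}
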